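# Two-Point $L_1$ Shortest Path Queries in Almost Linear Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a polygonal domain with $n$ vertices and $h$ holes, and any fixed $\varepsilon>0$, we give a data structure of size $O(n+h^{1+\varepsilon})$ that answers exact two-point $L_1$ shortest path queries in $O(\log n)$ time. Its construction time is truly subquadratic in $h$. Previous structures with this query time used more than $h^2$ space.

## 1. Results

Let $P$ be a polygon with $h$ holes and $n$ vertices. A query gives two points of $P$ and asks for their $L_1$ geodesic distance. As in [CIW, W], we use the real RAM and assume that no two vertices of $P$ share a coordinate. Each structure below can also report a shortest path, in additional time linear in the number of edges output.

| | Space | Preprocessing | Query |
|---|---|---|---|
| Chen, Klenk, Tu [CKT] | $O(n^2\log n)$ | $O(n^2\log^2 n)$ | $O(\log^2 n)$ |
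| Chen, Inkulu, Wang [CIW] | $O(n+h^2 4^{\sqrt{\log h}}\log h)$ | $O(n+h^2 4^{\sqrt{\log h}}\log^2 h)$ | $O(\log n)$ |
| Wang [W] | $O(n+h^2\frac{\log^3 h}{\log\log h})$ | $O(n+h^2\frac{\log^4 h}{\log\log h})$ | $O(\log n)$ |
| **This paper** | $O(n+h^{1+\varepsilon})$ | $O(n+h^{2-\delta})$ expected | $O(\log n)$ |

To my knowledge, Wang's bounds were the best for logarithmic query time, and no subquadratic space bound was known even for polylogarithmic query time.

**Theorem 1.** Fix $0<\delta<\varepsilon\le 1/6$. There is a data structure of size $O(n+h^{1+\varepsilon})$ that returns the exact $L_1$ distance between any two points of $P$ in $O(\log n)$ worst-case time. It reports a shortest path in additional time linear in the number of edges output, and it can be built in $O(n+h^{2-\delta})$ expected time.

Randomness affects only the construction time. The proof also gives a result for graphs.

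**Theorem 2.** For every fixed $\varepsilon>0$, an undirected $n$-vertex planar graph with positive edge lengths has an exact distance oracle with $O(\log n)$ query time and $O(n^{1+\varepsilon})$ space and expected construction time.

The previous bounds I know for weighted planar graphs are $O(n^{3/2})$ space with $O(\log n)$ query time [GMWW], and $n^{1+o(1)}$ space and construction time with $\log^{2+o(1)}n$ query time [CGL+, MP]. Those oracles also handle directed graphs, and ours does not.

### Approach and credit

We separate the domain by shortest paths, as in [Th]. A query then asks for $\min_y\,(d(s,y)+d(y,t))$ over the *sites* $y$ on a separator, of which there may be linearly many.

The main observation is that, for any partition of the sites into intervals, the functions $d(s,\cdot)$ have only near-linearly many restrictions to the intervals in total, up to additive constants. This needs only that the metric is planar and is represented by some sparse graph. That graph need not be planar. We can therefore afford a small search tree for each restriction, which narrows the minimum to two subintervals.

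Several ingredients come from earlier work:

- Distance patterns were used for unweighted planar graphs in [LP, FMW].
- Sharing shortest-path trees over intervals of sources comes from [Kl, DKPW].
- Searching with trichromatic Voronoi faces comes from [GMWW].
- Recursing on two candidates is an idea of Long and Pettie (see [CGL+]).

### Cited tools

We write $\tilde O$ to hide polylogarithmic factors. Besides planar point location, link-cut trees and constant-time longest-common-extension (LCE) queries on strings, we use the following.

**(T1)** In a simple polygon, Euclidean geodesics are $L_1$-shortest [HS]. After linear preprocessing, two-point $L_1$ queries take $O(\log n)$ time [GH, BW].

**(T2)** In a plane graph with $m$ edges, shortest-path trees from the successive vertices of a face can be generated by $O(m)$ parent changes in $O(m\log m)$ time [Kl].

**(T3)** Let $H$ be a bounded-degree plane graph with positive lengths whose inner faces are triangles. After $\tilde O(|H|)$ preprocessing, the following takes polylogarithmic time. Given three additively weighted sites on the outer face, find the inner face, if any, whose corners lie in three different Voronoi cells [MP]; see also [BGMPW].

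**(T4)** For $p\le F$, a tree with $F$ nodes and maximum degree three can be cut in linear time into $O(p)$ subtrees, each with $O(F/p)$ nodes and incident with at most three cut edges [Fr].

## 2. Minimizing over a row of sites

Graphs in this section are connected and undirected, with positive lengths and bounded degree.

Vertices $1,\dots,M$ of a plane graph $\Gamma$, called *sites*, are *exposed* if they occur in this cyclic order on one face. Site indices are cyclic. Write $D_v(y)=d_\Gamma(y,v)$.

**Lemma 3.** Let the sites be exposed. For all vertices $u,v$ and reals $\lambda$, the set $\{y: D_u(y)-D_v(y)<\lambda\}$ is a cyclic interval. The same holds with $\le$.

*Proof.* Let $W=\{w: d(w,u)-d(w,v)<\lambda\}$. By the triangle inequality, a shortest path from a vertex of $W$ to $u$ stays in $W$. Likewise, a shortest path from a vertex outside $W$ to $v$ stays outside. So $W$ and its complement are connected, and two disjoint connected sets cannot alternate on a face. ∎

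### 2.1 Pattern tables

Let $g\ge3$ satisfy $M\le g^{O(1)}$. Split $\{1,\dots,M\}$ recursively into at most $g$ nearly equal intervals, down to single sites. This gives a tree of *blocks* of constant depth.

The *pattern* of a function $f$ on a block $J$ is the sequence $(f(y+1)-f(y))_{y\in J}$. It determines $f$ on $J$ up to an additive constant.

The *table* of a family of functions has one *record* for each block and each distinct pattern on that block. A record stores pointers to the records of its restrictions to the child blocks, and the partial sums at the child boundaries. It has size $O(g)$. A function is represented by its root record and $f(1)$.

The table supports two operations in $O(1)$ time:

- Evaluate $f(y)$, by descending to the leaf $y$.
- Compute $\operatorname{next}(f,f',y)$, the first site cyclically after $y$ at which $f-f'$ differs from its value at $y$, if there is one.

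The second operation finds the first mismatch of two increment sequences. To support it, concatenate all pointer lists and build an LCE structure. Climb from the leaf $y$ until a mismatching record is found, then descend to the mismatch, using one LCE query per level. Restart from site 1 if necessary.

An *emulator* of $\Gamma$ is a graph, not necessarily planar, whose vertex set is a subset of $V(\Gamma)$ containing the sites and whose distances equal those of $\Gamma$.

**Lemma 4.** Let the sites be exposed, and let $G$ be an emulator with $m$ edges. The table of $\{D_v:v\in V(G)\}$ has $O(m)$ records. It can be built from $G$ in $\tilde O(m^{5/3}+gm)$ time, and in $\tilde O(gm)$ time if $G=\Gamma$.

*Proof.* Assume $M\ge2$, the other case being trivial.

*Size.* Call an arc $uv$ of $G$ *tight* for $y$ if $D_v(y)=D_u(y)+|uv|$. By Lemma 3, the sites for which it is not tight form a cyclic interval. So as $y$ goes once around the cycle, each arc stops being tight at most once.

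Move a shortest-path tree from site to site. Change the parent of a vertex only if its parent arc stops being tight or it stops being the root. This makes $O(m)$ changes.

Let $R_J$ be the set of vertices whose parent changes in some transition $y\to y+1$ with $y\in J$. Every other vertex has the same pattern on $J$ as its parent, and hence as its nearest ancestor in $R_J$. So $J$ has at most $|R_J|$ records. On each level of blocks, $\sum_J|R_J|=O(m)$.

*Building the table from the changes.* Replay the changes in a link-cut tree. For each block $J$, child $J'$ and $v\in R_J$, find the nearest ancestor of $v$ in $R_{J'}$, in the tree of the first site of $J'$. Similarly assign each vertex its root record, and read off the increments at leaf blocks. Merge equal records bottom-up by sorting. This takes $\tilde O(gm)$ time. If $G=\Gamma$, (T2) supplies the changes.

*Finding the changes in general.* Put $\phi(v)=D_v(y+1)-D_v(y)$. This quantity is nonincreasing down the old tree and nondecreasing along shortest paths from $y+1$.

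Start with labels $\lambda(v)=D_v(y)$. To *settle* $v$, detach its current subtree, add $\phi(v)$ to all labels in it, and mark it. First settle $y+1$, where $\phi$ is smallest and equals minus the label. Then repeatedly choose an arc $uv$ from a marked to an unmarked vertex with lexicographically smallest key
$$(\lambda(u)+|uv|-\lambda(v),\ \lambda(v)).$$
Settle $v$ and make $u$ its parent.

To justify this, let $w$ be any unmarked vertex minimizing $\phi$. A shortest path from $y+1$ to $w$ first enters an unmarked vertex $w'$ by an arc with key $(\phi(w),\lambda(w'))$, and $\lambda(w')\le\lambda(w)$. Every arc $uv$ has first key at least $\phi(v)$. So the chosen $v$ minimizes $\phi$, its first key is $\phi(v)$, and its subtree receives correct labels.

The old parent of $v$, if any, is unmarked and has a smaller label, so it is not a minimizer. Hence the old parent arc has stopped being tight, and there are $O(m)$ steps in total.

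We implement the steps by clustering, in the style of [Fr]. Every $q=\lceil m^{1/3}\rceil$ steps, cut the current forest into $O(q)$ connected clusters of size $O(m/q)$. Store the best arc for each ordered pair of clusters. When a tree edge inside a cluster is cut, split that cluster and rescan its arcs. Labels change by one offset per cluster, which preserves the best arcs. A step costs $O(q^2+m/q)=O(m^{2/3})$ amortized time. ∎

### 2.2 The search structure

**Lemma 5.** Let $\Gamma$ have exposed sites. Suppose that every set of $k$ vertices of $\Gamma$ lies in an emulator with $\tilde O(N+k)$ edges. Let $\mathcal A$ be any family of functions on the sites, given by a table with $\tilde O(N)$ records, and let $Z$ be a set of $\tilde O(N)$ vertices.

There is a structure of size $\tilde O(g^4N)$ that, given $a\in\mathcal A$ and $t\in Z$, finds a site minimizing $a(y)+D_t(y)$ in $O(\log g)$ time. It evaluates $D_t(y)$ in $O(1)$ time and is built in $\tilde O(g|\Gamma|+g^4N)$ expected time.

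*Proof.* Assume $M\ge3$, since otherwise we can try every site.

**Step 1: a triangulated disc.** Let $L$ exceed the total length of $\Gamma$ and every difference $|a(y)-a(y')|$ with $a\in\mathcal A$. In the face containing the sites, draw a cycle of copies of the sites, with edges of length $L$, and make it the outer boundary. Join each site to its copy by an edge of length $ML$. Triangulate the inner faces in zigzag fashion, keeping degrees bounded, with edges of length $3ML$.

Call the result $H$, and let $b_v(y)$ be the distance in $H$ from the copy of $y$ to $v$. For $v\in\Gamma$ we have $b_v=ML+D_v$. For an outer vertex, $b_v$ is $L$ times the cyclic distance. Build the table of all the $b_v$ by Lemma 4, and preprocess $H$ for (T3).

**Step 2: trichromatic faces.** Fix a record of $\mathcal A$ on a block $J$, and let $\omega$ be a function on $J$ with this pattern. Add $y\eta$ to $\omega(y)$, where $\eta>0$ is a symbolic infinitesimal. Then every function $F_v=\omega+b_v$ is injective.

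Let $S_1<S_2<S_3$ be nonempty subsets of $J$, with union $S$. The *owner* of a vertex $v$ is the minimizer of $F_v$ on $S$. Give $v$ color $i$ if its owner is in $S_i$.

An outer vertex is owned by a cyclically nearest site of $S$, so the outer cycle consists of three monochromatic arcs. A shortest path from a vertex to its owner has that owner throughout, so each color class is connected.

By Sperner's lemma, some inner face is trichromatic. It is unique, because two such faces, the outer face and the three color classes would give a $K_{3,3}$ minor. Denote it by $\tau(S_1,S_2,S_3)$. Let its corners be $v_1,v_2,v_3$, with owners $y_i\in S_i$.

**Step 3: a constant-time test.** We show that, given the $v_i$, the $y_i$ and any vertex $t$ of $H$, one can name in $O(1)$ time a set $S_j$ that does not contain the owner $y^*$ of $t$.

On all sites define
$$\beta=\min_{i}\bigl(b_{v_i}-F_{v_i}(y_i)\bigr),\qquad \Delta=b_t-\beta.$$
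Place a new vertex inside $\tau$ and join it to each $v_i$ by an edge of length $C-F_{v_i}(y_i)$. For large $C$ this creates no shortcuts, and the new vertex has distance function $\beta+C$. By Lemma 3, all sublevel sets of $\Delta$ are cyclic intervals.

By the definition of owners, $\omega+\beta\ge0$ on $S$, with equality at each $y_i$. Hence
$$F_t\ge\Delta\ \text{ on } S,\qquad F_t(y_i)=\Delta(y_i)\quad(i=1,2,3).$$
The three values $\Delta(y_i)$ are therefore distinct. By cyclic symmetry, suppose $\mu=\Delta(y_1)$ is the smallest. Then $y^*=y_1$, or $y^*$ lies in $A=\{\Delta<\mu\}$.

The interval $I=\{\Delta\le\mu\}$ contains $y_1$ and avoids $y_2$ and $y_3$. The interval $A\subseteq I$ avoids $y_1$. So $A$ lies within one of the open cyclic intervals $(y_3,y_1)$ and $(y_1,y_2)$.

Compute $z=\operatorname{next}(b_t,b_{v_1},y_1)$.

- If $z$ exists, lies in $(y_1,y_2)$ and has $\Delta(z)<\mu$, then $A\subseteq(y_1,y_2)$. Hence $y^*\notin S_3$.
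- Otherwise, we claim that $A$ misses $(y_1,y_2)$. Hence $y^*\notin S_2$.

To prove the claim, suppose $w\in A\cap(y_1,y_2)$. Write $\Delta=\max_i\Delta_i$, where $\Delta_i=b_t-b_{v_i}+F_{v_i}(y_i)$. Since $\Delta_1(y_1)=\mu>\Delta_1(w)$, the site $z$ exists and lies in $(y_1,w]$. The interval $I$ contains $y_1$ and $w$ but not $y_2$, so $\Delta(z)\le\mu$.

Now $\Delta_1(z)\ne\mu$ by the choice of $z$. For $i\ne1$ we also have $\Delta_i(z)\ne\mu$, because the infinitesimal parts are $y_i\eta$ and $y_1\eta$. Thus $\Delta(z)<\mu$, and the first case applies. This proves the claim.

**Step 4: decision trees.** For each non-leaf record of $\mathcal A$ we build a decision tree. Initially all children of its block are candidates. While $c\ge3$ candidates remain, divide them in order into three nearly equal groups and discard one group by Step 3.

Each test multiplies $c-2$ by at most $2/3$. So the ternary tree of all outcomes has depth at most $\log_{3/2}g+O(1)$ and $O(g^3)$ nodes. Each node stores its $v_i$ and $y_i$.

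To minimize over a block, run its decision tree, recurse into the at most two surviving children, and compare the results. The block tree has constant depth, so this takes $O(\log g)$ time. It is correct for every vertex $t$ of $H$.

**Step 5: construction.** Process blocks bottom-up, so that we can already minimize over every proper descendant of $J$. We must compute $\tau(S_1,S_2,S_3)$, where each $S_i$ is a union of at most $g$ such descendants. We use the random-order technique of Chan [Ch].

If all three sets are singletons, use (T3). Otherwise, say $S_1$ is not a singleton. List its blocks, or its children if it is a single block, in random order $B_1,B_2,\dots$. We maintain
$$\tau_j=\tau(B_1\cup\dots\cup B_j,\,S_2,\,S_3).$$

Let $y$ own the corner of $\tau_j$ of color 1. Deleting other sites of color 1 leaves $\tau_j$ trichromatic. By uniqueness, $\tau_j=\tau_{j-1}$ if $y\notin B_j$, and $\tau_j=\tau(B_j,S_2,S_3)$ if $y\in B_j$. The latter event has probability $1/j$.

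So we compute $\tau_1$ recursively. For each later $j$, we use block minimizations at the three corners to test whether $\tau_{j-1}$ is still trichromatic. Only if it is not do we recurse on $(B_j,S_2,S_3)$.

A call makes at most $1+\ln g$ recursive calls in expectation and does $\tilde O(g)$ other expected work. The recursion has constant depth, so one face costs $\tilde O(g)$ expected time. There are $\tilde O(g^3N)$ faces to find.

**Step 6: space.** Finally, discard $H$. Keep only the records of those $b_v$ for which $v$ is in $Z$ or is stored in a decision tree, and rebuild the LCE structure.

The retained vertices of $\Gamma$ lie in an emulator with $\tilde O(g^3N)$ edges, so by Lemma 4 they need $\tilde O(g^3N)$ records. The increments of an outer vertex form $O(1)$ runs with values in $\{L,0,-L\}$, so all outer vertices together add $O(M)=\tilde O(N)$ records. Each record has size $O(g)$. ∎

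## 3. Rectilinear complexes

We need a class of domains that is closed under cutting and under taking pieces.

A *complex* is a connected set $X\subset\mathbb R^2$ consisting of a solid part and finitely many wires.

- The *solid part* is a finite union of closed axis-parallel boxes, which may be segments or points.
- A *wire* is a simple polygonal arc with solid endpoints, otherwise disjoint from the solid part and from other wires. Only $O(1)$ wires end at any point.

Lengths are $L_1$ lengths, and $d_X$ is the intrinsic distance. Algorithms treat a wire as one edge of known length.

A *vertex set* of $X$ is a finite set $V$ of solid points that contains all wire ends, such that near every other solid point $X$ is a plane, a closed half-plane or a line. We may add solid points to $V$ at will. The complex has a description of size $O(|V|)$.

The *grid graph* of $(X,V)$ consists of the wires and the solid portions of the horizontal and vertical lines through $V$. It is a plane graph of size $O(|V|^2)$.

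Let $B(a,b)$ be the box with opposite corners $a$ and $b$. Two solid points $a,b$ form a *step* if no other vertex lies on any shortest path between them.

**Lemma 6.** If $a,b$ form a step, then either a wire is a shortest $a$–$b$ path, or $B(a,b)$ is solid and contains no other vertex.

*Proof.* A shortest path that uses a wire contains its ends, and so equals that wire. Otherwise, take a shortest path of least Euclidean length. Since $X$ is locally convex away from vertices, this path is the segment $ab$. We are done if it is axis-parallel.

If it is not, move a point $q$ from the midpoint of $ab$ toward a third corner of $B(a,b)$, for as long as the triangle $aqb$ is solid. Suppose $q$ stops before the corner. The path $aqb$ is shortest and strictly monotone in both coordinates. So its inner points are not vertices, and they are interior points of $X$. Near $a$ and $b$, the whole relevant quadrant is solid. Hence $q$ can move further, a contradiction.

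The same argument applies to the fourth corner. Every point of $B(a,b)$ is then on a shortest $a$–$b$ path, so the box contains no other vertex. ∎

By splitting repeatedly at vertices, any two solid points are joined by a shortest path made of steps whose intermediate ends are vertices. In particular, distances in the grid graph equal $d_X$.

The next lemma adapts the cut-lines and gateways of [CKV, CKT, CIW]. We need distances to be preserved between the added points too.

**Lemma 7.** Let $|V|=N$, $b\ge1$ and $k=\lceil\log_{b+1}(N+1)\rceil$. In $\tilde O(bkN)$ time one can construct a set $U\supseteq V$ of $O(bkN)$ solid grid points with the following properties.

1. There is a bounded-degree graph on $U$, with segments and wires as edges, whose distances equal $d_X$.
2. For any solid point $s$, one can find in $O(k\log N)$ time $O(k)$ *gateways* in $U$, each joined to $s$ by a solid L-shaped path. For every $v\in V$, some gateway lies on a shortest $s$–$v$ path.

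*Proof.* Store the vertical lines through $V$ in a search tree of depth $k$ with at most $b$ lines per node. For each $v\in V$, consider all lines in the nodes on its search path. Put into $U$ the horizontal projection of $v$ on each such line that it reaches by a solid horizontal segment.

For (1), join consecutive points of $U$ along solid horizontal and vertical segments, and add the wires. Consider a step $a,a'\in U$, relative to the vertex set $U$, whose box is solid. Take the highest tree node having a line that meets this box.

That node is on the search paths of the vertices that generated $a$ and $a'$. So the projections of $a$ and $a'$ on that line belong to $U$. The box contains no other point of $U$, so it is a segment, and hence an edge of the graph.

For (2), at each node on the search path of $s$, take the nearest line weakly to the left and the nearest weakly to the right. If $s$ reaches the line horizontally, take the nearest points of $U$ weakly above and below its projection, provided they are reached by solid vertical segments. Binary search and point location find these gateways.

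If $s\in V$, it is its own gateway. Otherwise, a shortest path to $v$ starts with a step $s,u$, where $u\in V$ and $B(s,u)$ is solid. At the highest node having a line that meets this box, one of the chosen lines meets the box and carries the projection of $u$. So some gateway lies in $B(s,u)$. ∎

We call the graph obtained for $b=1$ the *sparse graph*. It has $\tilde O(N)$ edges and is an emulator of the grid graph.

**Lemma 8 (cutting).** Let $\ell$ be a shortest path of $X$ made of axis-parallel segments and wires, with the ends of all these in $V$. In $\tilde O(|V|)$ time one can construct complexes $X^+,X^-\subseteq X$ containing $\ell$, each with $O(|V|)$ vertices including all its points of $V$, such that:

1. the vertices on $\ell$, in their order along $\ell$, are exposed in both grid graphs;
2. $d_X(s,y)=\min\{d_{X^+}(s,y),d_{X^-}(s,y)\}$ for all $s\in V$ and $y\in V\cap\ell$, where the distance to an absent point is $\infty$.

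*Proof.* In the grid graph, delete every edge that leaves an inner vertex of $\ell$ to the right. Remove from $X$ the relative interiors of these edges and the open grid cells bordering them. Let $X^+$ be the component containing $\ell$. Define $X^-$ in the same way using the left side.

One side of $\ell$ now borders a single face, which gives (1). For (2), follow a shortest path from $s$ until it first meets $\ell$, and continue along $\ell$ to $y$. This is a shortest path, and it survives in at least one of the two complexes.

As the new vertex set, take the remaining solid grid points that are at most one grid line away from a point of $V$ in both coordinates. There are at most $9|V|$ of them.

To check this choice, let $q$ be any other solid grid point. The closed cells around $q$ contain no point of $V$. So the boundary of the solid part and the segments of $\ell$ run straight across their union. These lines are all parallel, since perpendicular ones would meet at a vertex. The removal is invariant in that direction near $q$, and it leaves a plane, half-plane or line.

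The removed set consists of $O(|V|)$ thin rectangles, segments and wires, so a plane sweep constructs $X^\pm$. ∎

**Lemma 9 (pieces).** Let $N=|V|\ge p$. In $\tilde O(pN)$ time one can construct $O(p)$ complexes $Y\subseteq X$, called *pieces*, with vertex sets $V_Y$ of size $O(N/p)$ that together cover $V$.

Each piece has $O(1)$ *fences*, which are shortest paths of $X$ made of $O(N)$ axis-parallel segments and wires. The *sites* of a fence $\ell$ are the points of $V_Y\cap\ell$, ordered along $\ell$. The following hold.

1. The sites of each fence are exposed in the grid graph of $Y$.
2. Let $s\in V$ and $t\in V\cap V_Y$. Either $s\in V_Y$ and $d_X(s,t)=d_Y(s,t)$, or some site $y$ of a fence of $Y$ satisfies
$$d_X(s,t)=d_X(s,y)+d_Y(y,t).$$

*Proof.* **A plane shortest-path tree.** Fix $r\in V$ and order $V$ by distance from $r$, breaking ties arbitrarily. The parent $u$ of $v\ne r$ is the last vertex in this order, other than $v$, that lies on some shortest $r$–$v$ path. Dijkstra's algorithm on the sparse graph, followed by a pass over the tight arcs, finds all parents.

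The pair $u,v$ is a step. Link it by a shortest wire, or by the L-shaped path that leaves $u$ horizontally.

If two links share a non-vertex point, each parent lies on a shortest path to the other child, so the parents coincide. Two L-shaped links from the same parent share only an initial part. The links therefore form a plane shortest-path tree $T$ with $O(N)$ bends and branch points.

**Clusters.** Overlay $T$ with $\partial X$, which includes all wires and one-dimensional parts. Their junctions are points of $V$ or bends of $T$. From every vertex of the overlay, shoot vertical rays through the interior of $X$ until they meet the overlay.

This gives a connected plane graph $\Pi$ of size $O(N)$, whose faces inside $X$ are rectangles. Extend $T$ to a spanning tree of $\Pi$ by attaching each new vertex off $T$ along the ray that created it. Add auxiliary arcs until every face has at most three sides.

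The duals of the non-tree edges form a tree of maximum degree three. By (T4), cut it into $O(p)$ clusters of $O(N/p)$ faces each.

**Fences.** Fix a cluster $K$. For each of its at most three cut edges $e$, let $C_e$ be the fundamental cycle of $e$. Declare the following to be fences:

- the at most four shortest paths that form the tree part of $C_e$;
- $e$ itself, if it is a segment of $\Pi$;
- the four sides of a rectangle of $\Pi$, if $e$ is an auxiliary arc inside it.

Let $Y_K$ consist of the vertices and edges of $\Pi$ on the faces of $K$, together with the rectangles all of whose subfaces are in $K$.

Gluing the faces of $K$ along the cluster's dual edges gives a disc. Its boundary walk visits all their vertices and consists of tree edges and at most three cut edges. So $Y_K$ has at most three components. These are the pieces, and each receives all fences of $K$.

Let $V_Y$ contain the vertices of $\Pi$ in $Y$. For each of them and each axis direction, also include the first fence point on that ray, if the ray reaches it within the solid part of $Y$. A sweep finds these points in $\tilde O(N)$ time per piece.

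Each fence lies on a Jordan curve, either $C_e$ or the boundary of a fenced rectangle, that has $Y$ on one closed side. This proves (1).

**Leaving a piece.** The boundary of the union of the faces of $K$ lies in the cycles $C_e$. A path in $X$ starting at $t$ cannot touch such a cycle, or enter a fenced rectangle, before it meets a fence. (If $e$ is a wire, its ends are on fences.) Hence the path stays in $Y$ up to its first fence point.

Take a shortest path from $t$ to $s$ made of steps relative to $V(\Pi)$. If $t$ is on a fence, take $y=t$. If no box or wire of a step meets a fence, the first alternative of (2) holds.

Otherwise, let $a,b$ be the first step whose box or wire meets a fence. If it meets fences only at $b$, take $y=b$. If not, the step is a box, and a fence edge meets it at a point other than $a$ and $b$. The box has no other vertex, so this edge spans the box and meets one of its sides incident with $a$.

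The first fence point $y$ on that side is a site. It is reached from $t$ within $Y$, and it lies in $B(a,b)$, hence on a shortest $t$–$s$ path. This proves (2). ∎

## 4. An oracle for complexes

**Proposition 10.** Fix $0<\delta<\varepsilon\le1/6$. A complex with $O(h)$ vertices can be preprocessed in $O(h^{2-\delta})$ expected time into a structure of size $O(h^{1+\varepsilon})$. It returns the distance between any two solid points in $O(\log h)$ time, and a shortest path in $O(1)$ additional time per segment or wire.

*Proof.* Choose constants $\alpha,\gamma>0$ with $\delta<\alpha-3\gamma$ and $\alpha+5\gamma<\varepsilon$. Put $p=\lceil h^\alpha\rceil$ and $g=\lceil h^\gamma\rceil$. We may assume that $h$ exceeds a sufficiently large constant.

**Reduction to vertices.** Apply Lemma 7 with $b=g$. This gives $O(gh)$ points $U$ and $O(1)$ gateways per query point.

Given $s$ and $t$, first test by point location whether a solid L-shaped path joins them. If not, Lemma 6 shows that some shortest path contains a vertex. Then
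$$d_X(s,t)=\min_{u,v}\bigl(|s-u|_1+d_X(u,v)+|v-t|_1\bigr),$$
where $u$ ranges over the gateways of $s$ and $v$ over those of $t$. So it suffices to answer queries between vertices, with $U$ as the vertex set.

**The recursive structure.** Consider a complex $X$ with $N$ vertices. If $N\le p$, store all distances and shortest-path trees of its sparse graph. Otherwise, apply Lemma 9 and recurse on every piece.

For each piece $Y$ and each fence $\ell$ that has sites, add the sites and the vertices of $\ell$ to the vertex set, and apply Lemma 8. For each $\sigma\in\{+,-\}$, build two structures.

- By Lemma 4, build the table of the family $\mathcal A$ of functions $d_{X^\sigma}(s,\cdot)$ on the sites, where $s$ ranges over the sparse graph of $X^\sigma$. It has $\tilde O(N)$ records.
- Apply Lemma 5 to $\mathcal A$. Take $\Gamma$ to be the grid graph of $Y$, and $Z$ the vertex set of the sparse graph of $Y$.

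The hypothesis of Lemma 5 holds by Lemma 7, because adding grid points to $V_Y$ does not change the grid.

**Query.** Look up a piece $Y$ with $t\in V_Y$. By Lemmas 8 and 9,
$$d_X(s,t)=\min\Bigl\{d_Y(s,t),\ \min_{\ell,\sigma}\ \min_{y}\bigl(d_{X^\sigma}(s,y)+d_Y(y,t)\bigr)\Bigr\},$$
where the first term is omitted if $s\notin V_Y$. This needs $O(1)$ queries of Lemma 5 and at most one recursive query. Each level reduces the size by a factor $\Omega(p)$, so the depth is constant and the time is $O(\log h)$.

To report a path through a site $y$, walk to $y$ from $s$ and from $t$ in the two sparse graphs. Degrees are bounded and distances to $y$ take $O(1)$ time to evaluate, so each next edge is found in $O(1)$ time.

**Cost.** The grid graph of a piece has size $O(N^2/p^2)$. One recursion node therefore uses $\tilde O(pg^4N)$ space and
$$\tilde O\bigl(pN^{5/3}+pg^4N+gN^2/p\bigr)$$
expected time. The total size of the complexes grows by only a constant factor per level, so the same bounds hold overall with $N=O(gh)$.

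The space is $\tilde O(h^{1+\alpha+5\gamma})=O(h^{1+\varepsilon})$. The expected time is
$$\tilde O\bigl(h^{5/3+\alpha+2\gamma}+h^{1+\alpha+5\gamma}+h^{2-\alpha+3\gamma}\bigr)=O(h^{2-\delta}),$$
since $5/3+\alpha+2\gamma<11/6<2-\delta$. ∎

**Proof of Theorem 2.** Treat components separately. Make all degrees at most three, using edges of symbolic infinitesimal length that are still much longer than $\eta$. View the graph as a complex whose solid part is its vertex set and whose wires have the prescribed lengths.

There are no segments or rectangles, so the proofs of Lemmas 8 and 9 do not use that lengths are $L_1$ lengths. Every complex in the recursion is its own grid graph and its own sparse graph.

Thus Lemma 4 takes $\tilde O(gN)$ time, and each graph $\Gamma$ has size $O(N/p)$. With $p=g=\lceil n^{\varepsilon/6}\rceil$, the space and expected time are $\tilde O(pg^4n)=O(n^{1+\varepsilon})$. The query time is $O(\log n)$. ∎

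## 5. From polygons to complexes

We now prove Theorem 1, using a version of the corridor decomposition [KMM, CIW] with vertical doors. For $h=0$ use (T1), so assume $h\ge1$.

**Rooms.** Compute the vertical decomposition of $P$ in $O(n+h\log^2h)$ time [BC]. Form the graph whose nodes are the maximal vertical segments through vertices and whose edges are the trapezoids. It is connected and has cycle rank $h$.

Repeatedly delete leaves. In the remaining graph, mark all nodes of degree at least three, or one arbitrary node if there are none. On every chain that returns to its starting marked node, mark one more node. Call the $O(h)$ marked segments *posts*.

The posts cut $P$ into simple polygons of total size $O(n)$, called *rooms*. Each room meets the posts in one vertical edge, or in two vertical edges on distinct posts. These edges are its *doors*. Preprocess every room by (T1), and build a point-location structure for the rooms.

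**Gates.** Let $Q$ be a room, $e$ a door and $s\in Q$. There is a point $\pi_e(s)\in e$, the *gate* of $s$, with
$$d_Q(s,z)=d_Q(s,\pi_e(s))+|\pi_e(s)-z|\qquad\text{for all }z\in e. \tag{1}$$
This is analogous to the $L_1$-projection of [BW], and it is trivial for $s\in e$.

For $s\notin e$, move $z$ up along $e$. By the usual funnel structure, the last segment of the Euclidean geodesic from $s$ to $z$ rotates continuously and monotonically. The function $d_Q(s,z)$ has slope $-1$ while that segment points down and slope $+1$ while it points up. This proves (1).

It also shows that the last segment is horizontal when the gate is interior to $e$. By (1), the gate can be computed in $O(\log n)$ time from the distances to the two ends of $e$.

**Connectors.** Let $Q$ have two doors $e,e'$. Call $(a,b)\in e\times e'$ *mutual* if $a=\pi_e(b)$ and $b=\pi_{e'}(a)$.

For $z\in e$, put $b=\pi_{e'}(z)$ and $a=\pi_e(b)$. By (1),
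$$d_Q(z,z')=|z-a|+d_Q(a,b)+|b-z'|\qquad\text{for all }z'\in e'. \tag{2}$$
The triangle inequality then shows that $(a,b)$ is mutual.

If there is only one mutual pair, let the *connector* of $Q$ be a shortest path joining it. This path meets the doors only at its ends, so it is a wire.

Suppose instead that $(a,b)$ and $(a',b')$ are distinct mutual pairs. Computing $d_Q(a,b')$ and $d_Q(a',b)$ in two ways by (1) gives
$$d_Q(a,b)=d_Q(a',b'),\qquad |a-a'|=|b-b'|>0.$$
For $z$ between $a$ and $a'$ we therefore have
$$d_Q(z,b)-d_Q(z,b')=|z-a|-|z-a'|.$$
So $\pi_{e'}(z)$ takes every value strictly between $b$ and $b'$.

Choose $z$ so that this gate is not at the height of any vertex of $Q$. The last segment of the geodesic from $z$ to the gate is horizontal and cannot start at a vertex, so it starts at $z$. Thus a horizontal segment joins the doors, and its ends are mutual.

All mutual pairs have the same distance, so all of them are joined by horizontal segments. Let the connector be the box between the lowest and highest such segments. It lies in $Q$ because $Q$ is simply connected.

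In both cases, the extreme mutual pairs arise from the two endpoints $z$ of $e$. So $O(1)$ gate computations determine the connector.

**The complex.** Let $X$ be the union of the posts and connectors. It is a complex with $O(h)$ vertices, and $X\subseteq P$.

A shortest path in $P$ between points on posts splits into parts along posts and parts across rooms. A part that returns to the same door can be replaced by a segment of that door. A part between two doors can be replaced using (2). Hence $d_X=d_P$ between points on posts. Apply Proposition 10 to $X$.

**Query.** Locate rooms $Q\ni s$ and $Q'\ni t$. A shortest path either stays in one room, or reaches a door $e$ of $Q$ and later leaves a door $e'$ of $Q'$. By (1), $d_P(s,t)$ is the minimum of the at most four values
$$d_Q(s,\pi_e(s))+d_X\bigl(\pi_e(s),\pi_{e'}(t)\bigr)+d_{Q'}(\pi_{e'}(t),t),$$
together with $d_Q(s,t)$ if $Q=Q'$. This takes $O(\log n)$ time.

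A path is reported by concatenating the three parts and expanding the wires, whose total size is $O(n)$. The space is $O(n+h^{1+\varepsilon})$ and the expected construction time is $O(n+h^{2-\delta})$. This proves Theorem 1. ∎

**Obstacles in the unbounded plane.** Enclose the obstacles in a box, and the box in an outer triangle. Let $\bar s$ be the point of the box nearest to $s$. If $s$ and $t$ lie beyond the same side of the box, the segment $st$ is free. Otherwise,
$$d(s,t)=|s-\bar s|_1+d(\bar s,\bar t)+|\bar t-t|_1.$$
The lower bound holds because the $L_1$ length of a path $x(\cdot)$ is the sum of the lengths of $\bar x(\cdot)$ and $x(\cdot)-\bar x(\cdot)$. So Theorem 1 also covers the formulation of [CIW].

**What remains open.** The space bound is within a factor $h^\varepsilon$ of linear, but the construction time in Theorem 1 is not near-linear. The weighted rectilinear problem of [CIW] is not treated here.

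## References

- [BC] R. Bar-Yehuda, B. Chazelle. Triangulating disjoint Jordan chains. *Int. J. Comput. Geom. Appl.* 4 (1994).
- [BGMPW] I. Boneh, S. Golan, S. Mozes, D. Prigan, O. Weimann. Faster construction of a planar distance oracle with $\tilde O(1)$ query time. ICALP 2025; arXiv:2503.18425.
- [BW] S. W. Bae, H. Wang. $L_1$ shortest path queries in simple polygons. arXiv:1809.07481.
- [CGL+] P. Charalampopoulos, P. Gawrychowski, Y. Long, S. Mozes, S. Pettie, O. Weimann, C. Wulff-Nilsen. Almost optimal exact distance oracles for planar graphs. *J. ACM* 70 (2023).
- [Ch] T. M. Chan. Geometric applications of a randomized optimization technique. *Discrete Comput. Geom.* 22 (1999).
- [CIW] D. Z. Chen, R. Inkulu, H. Wang. Two-point $L_1$ shortest path queries in the plane. SoCG 2014; arXiv:1403.3458.
- [CKT] D. Z. Chen, K. S. Klenk, H.-Y. T. Tu. Shortest path queries among weighted obstacles in the rectilinear plane. *SIAM J. Comput.* 29 (2000).
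- [CKV] K. Clarkson, S. Kapoor, P. Vaidya. Rectilinear shortest paths through polygonal obstacles in $O(n\log^2 n)$ time. SoCG 1987.
- [DKPW] D. Das, E. Kipouridis, M. Probst Gutenberg, C. Wulff-Nilsen. A simple algorithm for multiple-source shortest paths in planar digraphs. SOSA 2022; arXiv:2111.07360.
- [FMW] V. Fredslund-Hansen, S. Mozes, C. Wulff-Nilsen. Truly subquadratic exact distance oracles with constant query time for planar graphs. ISAAC 2021.
- [Fr] G. N. Frederickson. Ambivalent data structures for dynamic 2-edge-connectivity and $k$ smallest spanning trees. *SIAM J. Comput.* 26 (1997).
- [GH] L. J. Guibas, J. Hershberger. Optimal shortest path queries in a simple polygon. *J. Comput. Syst. Sci.* 39 (1989).
- [GMWW] P. Gawrychowski, S. Mozes, O. Weimann, C. Wulff-Nilsen. Better tradeoffs for exact distance oracles in planar graphs. SODA 2018.
- [HS] J. Hershberger, J. Snoeyink. Computing minimum length paths of a given homotopy class. *Comput. Geom.* 4 (1994).
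- [Kl] P. N. Klein. Multiple-source shortest paths in planar graphs. SODA 2005.
- [KMM] S. Kapoor, S. N. Maheshwari, J. S. B. Mitchell. An efficient algorithm for Euclidean shortest paths among polygonal obstacles in the plane. *Discrete Comput. Geom.* 18 (1997).
- [LP] J. Li, M. Parter. Planar diameter via metric compression. STOC 2019.
- [MP] S. Mozes, D. Prigan. Distances in planar graphs are almost for free! arXiv:2603.26313 (2026).
- [Th] M. Thorup. Compact oracles for reachability and approximate distances in planar digraphs. *J. ACM* 51 (2004).
- [W] H. Wang. A divide-and-conquer algorithm for two-point $L_1$ shortest path queries in polygonal domains. SoCG 2019; arXiv:1903.01417.
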